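\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Maximal functions in inhomogeneous media]{Failure of the endpoint gradient bound for maximal functions in inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 46E35, 35K08, 35B60}
\keywords{Maximal operators, Sobolev spaces, bounded variation, divergence form operators, unique continuation}

\begin{document}

\begin{abstract}
We study the heat flow and Poisson maximal operators of a uniformly elliptic operator $\dv(A\nabla)$ on $\R^d$, and show that the Haj\l asz--Onninen inequality
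$$\|\nabla u^*\|_{L^1(\R^d)}\lesssim \|\nabla u_0\|_{L^1(\R^d)}$$
is false in this setting. For each $d\ge4$ we construct a smooth scalar conductivity, lying between two positive constants, and a smooth datum $u_0\in W^{1,1}(\R^d)$ whose two maximal functions have infinite variation. The construction exploits the failure of unique continuation. We also prove that the gradient bound holds in $L^p$ for $1<p\le2$, in every dimension and for all measurable symmetric coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
Kinnunen \cite{Ki} proved that the Hardy--Littlewood maximal operator $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$. Haj\l asz and Onninen \cite{HO} then asked whether $\|\nabla Mf\|_1\lesssim_d\|\nabla f\|_1$. Positive answers were given on the line \cite{Ta,AP,Ku}, for the uncentered operator on radial data \cite{Lu}, and for uncentered cubes \cite{We}. Very recently the centered operator was treated in the plane by OpenAI \cite{OA}, and in all dimensions by Long \cite{Lo}.

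A parallel theory concerns maximal functions of solutions to differential equations. Carneiro and Svaiter \cite{CS}, and later Carneiro, Finder and Sousa \cite{CFS}, showed that the heat flow and Poisson maximal functions are subharmonic where they exceed the datum. They deduced that these operators do not increase the Dirichlet energy, nor the variation when $d=1$. Carneiro and Gonz\'alez-Riquelme \cite{CGR} combined this subharmonicity with a Hardy--Littlewood majorant to reach $p=1$ in higher dimensions, for radial data on $\R^d$ and polar data on $\Sp^d$. General convolution kernels are discussed in \cite{CW}. Bortz, Egert and Saari \cite{BES} found that convolution is not needed at $p=2$: the energy inequality holds for divergence form operators with measurable symmetric coefficients.

Every such operator has a maximum principle, a semigroup law and a Hardy--Littlewood majorant. It is natural to ask whether this structure gives the endpoint bound for data without symmetry. We show that it does not.

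\subsection{Failure at the endpoint}
A \emph{$\Lambda$-medium} is a measurable field $A$ of real symmetric matrices with $\Lambda^{-1}I\le A\le\Lambda I$. A \emph{medium} is a $\Lambda$-medium for some $\Lambda$. We put $L_A=\dv(A\nabla)$ and, for $r>0$,
\begin{equation}\label{flows}
T^A_r=e^{r^2L_A}\quad\text{(heat flow)}\qquad\text{or}\qquad T_r^A=e^{-r\sqrt{-L_A}}\quad\text{(Poisson flow)}.
\end{equation}
In either case the maximal function of a datum $u_0$ is
$$u^*(x)=\sup_{r>0}T_r^A|u_0|(x).$$
For $A=I$ these are the classical operators of \cite{CS,CGR}. Our main result is the following.

\begin{theorem}\label{Thm1}
Let $d\ge4$. There exist $a\in C^\infty(\R^d)$, with $0<\inf a\le\sup a<\infty$, and a nonnegative $u_0\in C^\infty(\R^d)\cap W^{1,1}(\R^d)$ such that, for $A=aI$, both the heat flow and the Poisson maximal functions of $u_0$ have infinite total variation.
\end{theorem}

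The supremum is responsible for the failure. For each fixed $r$, the bound $\|\nabla T_r^Au_0\|_1\lesssim_{d,\Lambda}\|\nabla u_0\|_1$ is a routine consequence of the Gaussian, Caccioppoli and Poincar\'e inequalities. Theorem \ref{Thm1} makes no assertion about constant coefficients, and we leave the dimensions $d=2,3$ open.

Here is the idea of the proof. Let the datum be the characteristic function of an upper half-space. The values of $u^*$ on the boundary hyperplane cannot exceed $1$. We design a small inclusion which raises these values slightly, and creates $K$ times as much variation just below the hyperplane. The number $K$ is arbitrary, while the ellipticity is fixed. Using such inclusions at smaller and smaller scales produces unbounded variation; we organize this iteration with a Bellman function.

The inclusion rests on the failure of unique continuation, discovered by Pli\'s \cite{Pl} and Miller \cite{Mi}. We use it in the form of Filonov's compactly supported eigenfunction \cite{Fi}. Placed on $\Sp^3$, this eigenfunction gives a solution in $\R^4$ supported in a cone. The cone carries a comparatively large potential up to a point of the hyperplane without affecting the lower half-space.

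\subsection{Above the endpoint}
Our second result shows that nothing goes wrong for $1<p\le2$.

\begin{theorem}\label{Thm2}
Let $d\ge1$, let $A$ be a $\Lambda$-medium and let $1<p\le2$. If $u_0\in W^{1,p}(\R^d)$ then, for either flow, $u^*\in W^{1,p}(\R^d)$ and
$$\|\nabla u^*\|_{L^p(\R^d)}\lesssim_{d,\Lambda,p}\|\nabla u_0\|_{L^p(\R^d)}.$$
\end{theorem}

The case $p=2$ is due to \cite{BES}. The restriction $p\le2$ is natural, since for each $p>2$ there are media whose solutions are not locally in $W^{1,p}$ \cite{Me}. Kinnunen's pointwise argument is unavailable, because $T_r^A$ does not commute with derivatives. We combine the subharmonicity argument of \cite{CS,CFS} with a Lipschitz truncation in the spirit of \cite{AF}. For smooth coefficients and data the proof also gives a uniform weak type estimate at $p=1$; see \eqref{weak}.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, indicating by subscripts what $C$ may depend on when this matters. We put $a\vee b=\max\{a,b\}$ and $a_+=a\vee0$. The ball of radius $\rho$ about the origin is $B_\rho$, and $\Var(g;O)$ is the total variation of $g$ in an open set $O$. We often use that the variation is lower semicontinuous under convergence in $L^1_{\rm loc}$, and that it does not increase when $g$ is replaced by $g\vee\lambda$. The De Giorgi--Nash--Moser estimates \cite{GT,LSU} are used freely.

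\section{Proof of Theorem \ref{Thm1}}

Unless stated otherwise, the arguments apply to both flows in \eqref{flows}. In \S\ref{stationary} and \S\ref{halfspace} we work in $\R^4$.

\subsection{Preliminaries}
The heat kernel $p_t$ of a $\Lambda$-medium is a symmetric probability kernel. It is H\"older continuous with scale invariant bounds, and
\begin{equation}\label{gauss}
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}
\end{equation}
with $C=C(d,\Lambda)$; see \cite{Ar}. We have
\begin{equation}\label{sub}
T_r^A=\int_0^\infty e^{r^2sL_A}\,d\nu(s),
\end{equation}
where $\nu=\delta_1$ for the heat flow and $d\nu=(4\pi)^{-1/2}s^{-3/2}e^{-1/(4s)}ds$ for the Poisson flow. Hence the kernel of $T_r^A$ satisfies
\begin{equation}\label{kernel}
0<k_r(x,y)\lesssim_{d,\Lambda} r\,(r+|x-y|)^{-d-1}.
\end{equation}

\begin{lemma}\label{flowstab}
Let $A_n$ be $\Lambda$-media converging to $A$, either locally in measure or in the sense of $G$-convergence. Let $f_n\to f$ a.e., with $\sup_n\|f_n\|_\infty<\infty$. If $x_n\to x$ and $r_n\to r\in(0,\infty)$, then $T_{r_n}^{A_n}f_n(x_n)\to T_r^Af(x)$.
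\end{lemma}

\begin{proof}
Either hypothesis gives strong convergence of the resolvents in $L^2$ (see \cite{JKO}), hence of the semigroups. The heat kernels are equicontinuous, so they converge locally uniformly. We conclude by \eqref{gauss}, \eqref{sub} and dominated convergence.
\end{proof}

Let $\dot H^1\subset L^4(\R^4)$ be the completion of $C_c^\infty(\R^4)$ for the Dirichlet norm. Suppose that a medium $A$ on $\R^4$ equals $I$ outside a compact set. Its \emph{potential} $w_A$ is the unique solution of
$$L_Aw_A=0,\qquad w_A-x_4\in\dot H^1.$$
It is continuous, and both $w_A-x_4$ and its gradient tend to $0$ at infinity.

\begin{lemma}\label{statstab}
Let $A_n\to A$ a.e.\ be $\Lambda$-media on $\R^4$, and let $F_n\to F$ in $L^2$ be vector fields supported in a fixed ball. If $h_n,h\in\dot H^1$ solve $L_{A_n}h_n=\dv F_n$ and $L_Ah=\dv F$, then $h_n\to h$ in $\dot H^1$. The convergence is also uniform if $L_{A_n}(P_n+h_n)=0$ for some locally uniformly convergent sequence of continuous functions $P_n$.
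\end{lemma}

\begin{proof}
We have $L_{A_n}(h_n-h)=\dv\big(F_n-F-(A_n-A)\nabla h\big)$, and the last field tends to $0$ in $L^2$. This gives the first claim. The solutions $P_n+h_n$ are locally bounded in $L^2$, hence locally equicontinuous. For large $|x|$ we have $|h_n(x)|\lesssim\|h_n\|_4/|x|$. The second claim follows.
\end{proof}

\subsection{A stationary example}\label{stationary}
The core of the construction is the following statement.

\begin{proposition}\label{gadget}
There is $\Lambda_0$ with the following property. For every $K>0$ there exist $\mu>0$ and a $\Lambda_0$-medium $G$ on $\R^4$, equal to $I$ outside a compact subset of $B_1\setminus\{x_4=0\}$, such that
\begin{equation}\label{ratio}
\int_{\{x_4<0\}}\big|\nabla(w_G-\mu)_+\big|>K\int_{\{x_4=0\}}(w_G-\mu)_+.
\end{equation}
\end{proposition}

The objects chosen in Steps 1--4 below do not depend on $K$, so their ellipticity may be as large as we please. We write $x=(x',x_4)=\rho\omega$, with $\rho=|x|$ and $\omega\in\Sp^3$.

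\subsubsection*{Step 1: Conical media}
Let $S$ be a measurable, symmetric, uniformly elliptic tensor on $\Sp^3$, and put $\widehat S(\rho\omega)=\omega\otimes\omega+S(\omega)$. Then
$$L_{\widehat S}=\partial_\rho^2+3\rho^{-1}\partial_\rho+\rho^{-2}\dv_{\Sp^3}(S\nabla_{\Sp^3}).$$
The operator $-\dv_{\Sp^3}(S\nabla_{\Sp^3})$ has an orthonormal basis of continuous eigenfunctions. We write the eigenvalue of an eigenfunction $\varphi$ as $\gamma(\gamma+2)$, with $\gamma\ge0$, and call $\gamma$ its \emph{exponent}. Finite energy solutions in $B_1$ expand in the modes $\rho^\gamma\varphi$. Those in $\dot H^1$ outside $B_1$ expand in the modes $\rho^{-2-\gamma}\varphi$. By the local boundedness and Caccioppoli estimates, the tail of such an expansion is controlled by the first omitted power of $\rho$, both pointwise and in energy.

Filonov's theorem \cite{Fi} provides a medium $A$ on $\R^3$, a number $c>0$, and a nonzero compactly supported real function $\varphi\in H^1(\R^3)$ with $-L_A\varphi=c\varphi$. After a dilation, $\varphi$ is supported in a small ball. We map this ball onto a spherical cap by a volume preserving diffeomorphism, push $A$ forward, and extend by the identity. This gives a tensor $S$ on $\Sp^3$ and an eigenfunction $\phi$, of exponent $\alpha>0$, which vanishes on an open cap $Z$.

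Since $L^2(Z)$ has infinite dimension, some eigenfunction $\psi$ of exponent $\beta>\alpha$ does not vanish identically on $Z$. Changing its sign if necessary, we fix a closed cap $\Sigma\subset Z$ on which $\psi<0$. Let $\Gamma$ be the cone over $\Sigma$.

\subsubsection*{Step 2: Selecting two modes}
We claim that there is a medium $A_1$, equal to $I$ outside $B_2$ and to a multiple $\delta\widehat S$ in $B_1$, whose potential $w_1$ satisfies
\begin{equation}\label{modes}
w_1=\lambda_1+\varepsilon\big(\rho^\alpha\phi+\rho^\beta\psi\big)+(\text{modes of exponent}>\beta)\qquad\text{in }B_1,
\end{equation}
for some $\lambda_1\in\R$ and $\varepsilon>0$.

Let $\phi_1,\dots,\phi_N$ be an orthonormal basis for the span of the eigenfunctions with exponent in $(0,\beta]$. By linear independence, there are disjoint small closed caps $U_1,\dots,U_N$ for which the matrix $\mathsf M=(\int_{U_l}\phi_j)_{j,l}$ is invertible. Fix distinct points $q_0,\dots,q_N$ on the equator $\{x_4=0\}$. Fix also a smooth family of diffeomorphisms $\Phi_\theta$ of $\Sp^3$, indexed by $\theta\in\R^N$ with $|\theta|\le\theta_0$, such that $\Phi_0$ is the identity, $\Phi_\theta(q_0)=q_0$, and $x_4(\Phi_\theta(q_l))=\theta_l$ for $1\le l\le N$.

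There is a diffeomorphism $\Psi$, isotopic to the identity, that maps each $U_l$ arbitrarily close to $q_l$, and maps the rest of the sphere, apart from a set of arbitrarily small measure, arbitrarily close to $q_0$. To obtain it, nearly exhaust the rest of the sphere by finitely many disjoint closed caps, shrink all the caps towards their centers, and move the centers. We can therefore make
\begin{equation}\label{Mtheta}
\Big(\int_{\Sp^3}(x_4\circ\Phi_\theta\circ\Psi)\,\phi_j\Big)_{j=1}^N-\mathsf M\theta
\end{equation}
as small as we like, uniformly in $\theta$. Using the isotopies, extend $\Phi_\theta\circ\Psi$ to a diffeomorphism $\Psi_\theta$ of $\{|x|\ge1\}$ that is the identity for $|x|\ge2$ and depends smoothly on $\theta$.

Let $A_{\theta,\delta}$ be $\delta\widehat S$ in $B_1$, and the pull-back of $I$ under $\Psi_\theta$ outside. Here the pull-back of a medium $A$ under a bi-Lipschitz map $F$ is $|\det DF|\,DF^{-1}(A\circ F)DF^{-\top}$; composition with $F$ carries solutions to solutions. Let $w$ be the potential of $A_{\theta,\delta}$.

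The function $w_0=x_4(1+\frac13|x|^{-4})$ is harmonic for $|x|>1$ and has zero normal derivative on $\Sp^3$. Let $W$ be $w_0\circ\Psi_\theta$, extended to $B_1$ with a Lipschitz bound uniform in $\theta$. Testing the equations with $w-W\in\dot H^1$ gives
$$\int_{\R^4}A_{\theta,\delta}\nabla(w-W)\cdot\nabla(w-W)=-\delta\int_{B_1}\widehat S\,\nabla W\cdot\nabla(w-W).$$
By Cauchy--Schwarz the left side is $O(\delta)$. The trace inequality on the exterior of $B_1$ then shows that $w\to\frac43\,x_4\circ\Phi_\theta\circ\Psi$ in $L^2(\Sp^3)$ as $\delta\to0$, uniformly in $\theta$.

Thus, choosing first $\Psi$ and then $\delta$, the continuous map $\theta\mapsto(\int_{\Sp^3}w\,\phi_j)_j$ is as close as we like to $\frac43\mathsf M\theta$. By Brouwer's theorem its image contains a neighborhood of $0$. In particular it contains the coefficient vector of $\varepsilon(\phi+\psi)$ for small $\varepsilon>0$. This proves \eqref{modes}.

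\subsubsection*{Step 3: A bent half-space}
We construct a bi-Lipschitz homeomorphism $F$ of $\R^4$, with $F(0)=0$, such that $\Omega=F(\{x_4<0\})$ has the following properties.
\begin{itemize}
\item[(a)] $F(x)=x-He_4$ outside a compact set, where $\lambda_1+H>0$.
\item[(b)] $w_1\le\lambda_1$ on $\overline\Omega$.
\item[(c)] There are $\rho_0>0$ and a closed cap $\Sigma_0\subset\Sigma$, with cone $\Gamma_0$, such that $\Gamma_0\cap B_{\rho_0}\subset\Omega\cup\{0\}$.
\end{itemize}

Since $\phi=0$ and $\psi<0$ on $\Sigma$, \eqref{modes} shows that $w_1<\lambda_1$ at the points of $\Gamma\setminus\{0\}$ near the origin. Let $O$ be the component of $\{w_1<\lambda_1\}$ containing these points. It is unbounded, by the maximum principle. Outside a large ball we have $\partial_4w_1>0$. Moving downwards from a distant point of $O$, we see that $O$ contains $\{x_4\le1-H\}$ for some large $H$.

Join $-He_4$ to $0$ by a smooth simple arc in $O\cup\{0\}$ that starts vertically, then stays in $\{x_4>-H\}$, and ends along the axis of $\Gamma$. This arc is isotopic to the segment $[-He_4,0]$, since both can be shrunk along themselves to their common initial piece. By isotopy extension there is a diffeomorphism $F_1$, equal to the identity on $\{x_4\le-H\}$ and outside a compact set, that carries the segment onto the arc and fixes $0$. If $b$ is large, then $F_1$ maps
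$$D=\big\{x_4\le(-H)\vee(-b|x'|)\big\}$$
into $O\cup\{0\}$. Near the tip this holds because a narrow downward cone is mapped into $\Gamma$, and elsewhere it holds by compactness. The bi-Lipschitz map
$$F_2(x)=x-He_4+\Big(1-\frac{|x_4|}{2H}\Big)_+\big(H-b|x'|\big)_+\,e_4$$
sends $\{x_4\le0\}$ onto $D$. Then $F=F_1\circ F_2$ has properties (a)--(c).

\subsubsection*{Step 4: A slowly decaying leak}
We first modify $S$ inside $\Sigma_0$ to obtain a tensor $S'$ with these properties: its first positive eigenvalue is simple, has exponent $\gamma<1$, and has a normalized eigenfunction $\xi$ that is negative outside the interior of $\Sigma_0$.

Let $\Sigma_1$ be a small cap in the interior of $\Sigma_0$, and put $p=|\Sigma_1|/|\Sp^3|$. Let $n_1$ and $n_2$ be the minima of $\int|\nabla g|^2/\int g^2$ over $H_0^1(\Sigma_1)$ and over its subspace of functions of mean zero, respectively. As the cap shrinks, $n_2/n_1$ tends to the corresponding ratio for a Euclidean ball, which exceeds $1$. So we may fix $\Sigma_1$ with $n_1/(1-p)<n_2$. Let $S'=\delta'I$ on $\Sigma_1$ and $S'=S$ elsewhere.

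Testing with the Dirichlet ground state of $\Sigma_1$ minus its mean shows that the first positive eigenvalue is at most $\delta'n_1/(1-p)$. Consider any sequence of corresponding normalized eigenfunctions, with $\delta'\to0$. A subsequence converges in $L^2$ to a function $\xi_0$ of mean zero and norm one, which is constant outside $\Sigma_1$ and satisfies $\int|\nabla\xi_0|^2<n_2$. The constant cannot be $0$, by the definition of $n_2$. Outside the interior of $\Sigma_0$ the convergence is uniform, by De Giorgi's estimate. Hence, for small $\delta'$, no eigenfunction for the first positive eigenvalue has a zero in that connected set. This forces simplicity and gives the required sign. Finally $\gamma\to0$ as $\delta'\to0$. We fix such an $S'$.

Put $P=\rho^\alpha\phi$. It vanishes on $\Gamma$, so $\widehat{S'}\nabla P=\widehat S\nabla P$ and $L_{\widehat{S'}}P=0$. For small $\tau>0$ let
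$$A_2=\widehat{S'}+\tau E,\qquad E=\operatorname{sgn}(\phi(\omega))\,\chi_{B_1}\,\omega\otimes\omega,$$
and let $h\in\dot H^1$ solve $L_{A_2}(P+h)=0$. Outside $B_1$ we expand $h=c_0\rho^{-2}+c_1\rho^{-2-\gamma}\xi+\cdots$. Apply Green's identity in $B_2$ to the equation $L_{\widehat{S'}}h=-\tau\dv(E\nabla(P+h))$, using the solutions $1$ and $\rho^\gamma\xi$. This gives $c_0=0$ and
$$-(2+2\gamma)\,c_1=\tau\int E\nabla(P+h)\cdot\nabla(\rho^\gamma\xi).$$
As $\tau\to0$ we have $h\to0$ in $\dot H^1$, so the integral tends to $\alpha\gamma\int_{B_1}\rho^{\alpha+\gamma-2}|\phi|\,\xi<0$. We fix $\tau$ so that $c_1>0$. Then $h$ is bounded and continuous, and
$$h(\rho\omega)=c_1\rho^{-2-\gamma}\big(\xi(\omega)+o(1)\big)\qquad\text{uniformly as }\rho\to\infty.$$

This has two consequences. First, for some $R_0$,
\begin{equation}\label{hneg}
h\le0\quad\text{outside }\Gamma_0\cup B_{R_0}.
\end{equation}
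Second, $\xi$ has mean zero, so it is positive on an open subset of $\Sigma_0$. On the rays over a smaller open subset, $h$ is eventually positive and drops by $\gtrsim\rho^{-2-\gamma}$ between the radii $\rho$ and $2\rho$. Since $\sum_k2^{k(1-\gamma)}=\infty$, we obtain
\begin{equation}\label{hdiv}
\lim_{\kappa\to0^+}\int_{\Gamma_0}|\nabla(h-\kappa)_+|=\infty.
\end{equation}

\subsubsection*{Step 5: Conclusion}
Let $A_2^R$ be $A_2$ in $B_R$ and $\widehat S$ outside, and let $h^R\in\dot H^1$ solve $L_{A_2^R}(P+h^R)=0$. Equivalently, $L_{A_2^R}h^R=-\tau\dv(E\nabla P)$. By Lemma \ref{statstab}, $h^R\to h$ uniformly as $R\to\infty$.

For $\ell<1/R$, replace $A_1$ in $B_{\ell R}$ by $\delta A_2(\cdot/\ell)$. Write the potential of the resulting medium as $w_1+\varepsilon\ell^\alpha h^{R,\ell}(\cdot/\ell)$. By \eqref{modes},
$$P_\ell(y):=\frac{w_1(\ell y)-\lambda_1}{\varepsilon\ell^\alpha}\longrightarrow P(y)\qquad(\ell\to0),$$
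locally uniformly and in $H^1_{\rm loc}$. The new medium, rescaled by $\ell$ and divided by $\delta$, converges pointwise to $A_2^R$. In this medium $h^{R,\ell}$ solves the equation with right-hand side $-\dv((A_2^R-\widehat S)\nabla P_\ell)$. Lemma \ref{statstab} therefore gives $h^{R,\ell}\to h^R$ uniformly as $\ell\to0$.

A diagonal argument yields scales $\ell_n\to0$ and media $\widetilde A_n$, equal to $I$ outside $B_2$ and of uniformly bounded ellipticity, whose potentials are
$$\widetilde w_n=w_1+\varepsilon\ell_n^\alpha\,h_n(\cdot/\ell_n),\qquad h_n\to h\ \text{ uniformly}.$$
Fix $\kappa>0$ and put $g_n=(\widetilde w_n-\lambda_1-\varepsilon\ell_n^\alpha\kappa)_+$. By (b) we have $g_n\le\varepsilon\ell_n^\alpha(h_n(\cdot/\ell_n)-\kappa)_+$ on $\overline\Omega$. For large $n$, the right side vanishes unless $h(x/\ell_n)>\kappa/2$, which forces $|x|<\rho_0$. By (c) and \eqref{hneg}, the restriction of $g_n$ to $\partial\Omega$ is then supported in $\overline{B_{R_0\ell_n}}$. Hence
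$$\int_{\partial\Omega}g_n\le C\varepsilon\ell_n^{\alpha+3},$$
with $C$ independent of $\kappa$. On the other hand, $P=0$ on $\Gamma_0$, so $g_n(\ell_n\,\cdot)/(\varepsilon\ell_n^\alpha)\to(h-\kappa)_+$ locally uniformly there. By (c) and lower semicontinuity,
$$\liminf_{n\to\infty}\frac1{\varepsilon\ell_n^{\alpha+3}}\int_\Omega|\nabla g_n|\ge\int_{\Gamma_0}|\nabla(h-\kappa)_+|.$$
In view of \eqref{hdiv}, the ratio $\int_\Omega|\nabla g_n|\big/\int_{\partial\Omega}g_n$ can be made arbitrarily large.

Let $G$ be the pull-back of $\widetilde A_n$ under the fixed map $F$. By (a), it equals $I$ outside a compact set and has potential $\widetilde w_n\circ F+H$. For suitable $\kappa$ and $n$, it satisfies \eqref{ratio} with $\mu=\lambda_1+H+\varepsilon\ell_n^\alpha\kappa>0$. Its ellipticity is bounded independently of $K$. By Lemma \ref{statstab}, the strict inequality \eqref{ratio} survives if we replace $G$ by $I$ in a thin slab about $\{x_4=0\}$. A dilation places the modification inside $B_1$. This proves Proposition \ref{gadget}.

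\subsection{The half-space datum}\label{halfspace}
For a medium $A$ on $\R^4$ define
$$U_A(x,r)=T_r^A\chi_{\{x_4>0\}}(x),\qquad v_A(x)=\sup_{r>0}U_A(x,r),\qquad b_A(x')=v_A(x',0).$$
By \eqref{gauss} there is $\kappa_0\in(0,\frac16]$ such that
\begin{equation}\label{gap}
U_A(x,r)\le1-3\kappa_0\qquad\text{for }x_4\le0\text{ and every }\Lambda_0\text{-medium }A.
\end{equation}
Fix $\Lambda\ge\Lambda_0$ with $\sqrt\Lambda/(1+\sqrt\Lambda)>1-\kappa_0$. Let $\mathcal M$ be the class of $\Lambda$-media that are $\Z^3$-periodic in $x'$, and that equal $I$ both for small $|x_4|$ and for large $|x_4|$. Put $Q=(0,1)^3$.

\begin{proposition}\label{periodic}
We have $\displaystyle\sup_{A\in\mathcal M}\Var\big(v_A;\,Q\times(-\infty,0)\big)=\infty$.
\end{proposition}

To compute limits of maximal functions we shall examine sequences of radii $r_n$, passing to subsequences. Besides Lemma \ref{flowstab}, we use the following consequence of it. If the points $x_n$ lie in $\{x_4\le0\}$ and the $\Lambda$-media $A_n(x_n+r_n\,\cdot)$ converge to $I$ locally in measure, then
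\begin{equation}\label{half}
\limsup_{n\to\infty}U_{A_n}(x_n,r_n)\le\tfrac12.
\end{equation}
Indeed, the rescaled data are at most $\chi_{\{x_4>0\}}$. For example, if $A\in\mathcal M$ and $\lambda>\frac12$, then $\lambda\vee b_A$ is continuous: \eqref{half} applies when $r_n\to0$ or $r_n\to\infty$, and $U_A$ is continuous.

\subsubsection{The Bellman function}
For $\lambda>\frac12$ let
$$J(A,\lambda)=\Var\big(v_A\vee\lambda;\,Q\times(-\infty,0)\big),\qquad V(\lambda)=\sup_{A\in\mathcal M}J(A,\lambda)\in[0,\infty].$$
Both functions are non-increasing and lower semicontinuous in $\lambda$.

\begin{lemma}\label{bellman}
For $A\in\mathcal M$ and $\lambda>\frac12$,
$$V(\lambda)\ge J(A,\lambda)+\int_QV\big(\lambda\vee b_A(z)\big)\,dz.$$
\end{lemma}

\begin{proof}
Divide $Q$ into finitely many congruent cubes $Q_i$, and choose any $A_i\in\mathcal M$. Take $R$ such that every $A_i$ equals $I$ for $|x_4|\ge R$. For large $n$ define $A^n\in\mathcal M$ by
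$$A^n(x)=A_i(nx)\quad\text{if }x'\in Q_i+\Z^3\text{ and }|x_4|<R/n,\qquad A^n(x)=A(x)\quad\text{otherwise}.$$
Then $A^n\to A$ a.e. We claim first that
\begin{equation}\label{lim1}
\lambda\vee v_{A^n}(x)\to\lambda\vee v_A(x)\qquad(x_4<0).
\end{equation}
Indeed, $U_{A^n}(x,r_n)\to U_A(x,r)$ if $r_n\to r\in(0,\infty)$. It tends to $0$ if $r_n\to0$, by \eqref{kernel}, and \eqref{half} applies if $r_n\to\infty$.

Next let $z$ be interior to $Q_i$, and let $z_n=\lfloor nz\rfloor/n$ coordinatewise. For $y_4<0$ put $x_n=(z_n,0)+y/n$. We claim that
\begin{equation}\label{lim2}
\lambda\vee v_{A^n}(x_n)\to\lambda\vee b_A(z)\vee v_{A_i}(y).
\end{equation}
There are five cases for the behavior of $U_{A^n}(x_n,r_n)$.
\begin{itemize}
\item If $r_n\to\infty$, then \eqref{half} applies.
\item If $r_n\to r\in(0,\infty)$, the limit is $U_A((z,0),r)$.
\item If $r_n\to0$ and $nr_n\to\infty$, then \eqref{half} applies, since $A=I$ near $\{x_4=0\}$.
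\item If $nr_n\to r\in(0,\infty)$, the limit is $U_{A_i}(y,r)$, since $A^n((z_n,0)+\cdot/n)\to A_i$.
\item If $nr_n\to0$, the limit is $0$.
\end{itemize}
This proves \eqref{lim2}.

Fix $t>0$. Use \eqref{lim1} on $Q\times(-\infty,-t)$. Divide $Q\times(-t,0)$ into $n^3$ columns of width $1/n$, rescale each by the factor $n$, and use \eqref{lim2}. Lower semicontinuity and Fatou's lemma give
$$V(\lambda)\ge\liminf_{n\to\infty}J(A^n,\lambda)\ge\Var\big(v_A\vee\lambda;\,Q\times(-\infty,-t)\big)+\sum_i\int_{Q_i}J\big(A_i,\lambda\vee b_A(z)\big)\,dz.$$
Letting $t\to0$ and optimizing over the $A_i$, we get
$$V(\lambda)\ge J(A,\lambda)+\sum_i|Q_i|\,V\Big(\sup_{Q_i}\,(\lambda\vee b_A)\Big).$$
Now refine the partition. The lemma follows from Fatou's lemma, the continuity of $\lambda\vee b_A$ and the lower semicontinuity of $V$.
\end{proof}

\subsubsection{Placing the inclusion at a prescribed level}

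\begin{lemma}\label{block}
Let $m\in(1-2\kappa_0,1-\kappa_0)$, let $G$ and $\mu$ be as in Proposition \ref{gadget}, and put $w=w_G$. There are $\sigma>0$ and media $A_\eta\in\mathcal M$ such that, with $\lambda_\eta=m+\eta\sigma\mu$ and as $\eta\to0$,
\begin{align}
J(A_\eta,\lambda_\eta)&\ge\eta^4\sigma\int_{\{x_4<0\}}|\nabla(w-\mu)_+|-o(\eta^4),\label{gain}\\
\int_Q(b_{A_\eta}-\lambda_\eta)_+&=\eta^4\sigma\int_{\{x_4=0\}}(w-\mu)_++o(\eta^4).\label{cost}
\end{align}
Moreover $b_{A_\eta}\le m+O(\eta)$, and $Q\cap\{b_{A_\eta}>\lambda_\eta\}$ has measure $O(\eta^3)$.
\end{lemma}

\begin{proof}
\emph{The background.} For $\theta\ge1$ let $A^\theta=a(x_4)I$, where $a=\Lambda$ on $(1,\theta)$ and $a=1$ elsewhere. By Lemma \ref{flowstab} and \eqref{half}, the number $\frac12\vee v_{A^\theta}(0)$ depends continuously on $\theta$. It equals $\frac12$ for $\theta=1$. As $\theta\to\infty$, the media $A^\theta(\sqrt\theta\,\cdot)$ converge to the medium with conductivity $\Lambda$ above the hyperplane and $1$ below it. For that medium, matching the fluxes of two error functions shows that the solution equals $\sqrt\Lambda/(1+\sqrt\Lambda)>m$ on the hyperplane at all times. Hence we can fix $\theta$ with $v_{A^\theta}(0)=m$.

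Write $U=U_{A^\theta}$. This function depends only on $x_4$ and $r$, and is smooth where $x_4<1$. Let $u(x,t)$ be the heat flow of $\chi_{\{x_4>0\}}$ in the medium $A^\theta$. In the variable $y=\int_0^{x_4}a^{-1}$, the flux $a\,\partial_4u$ is the fundamental solution of $\partial_t-\partial_y(a^{-1}\partial_y)$ with pole at $0$. So \eqref{gauss} gives
\begin{equation}\label{flux}
0<\partial_4u\lesssim t^{-1/2}e^{-x_4^2/(Ct)}.
\end{equation}
In particular $s(r):=\partial_4U(0,r)>0$.

Let $o=(\frac12,\frac12,\frac12,0)$. Define $A_\eta$ to be $G((x-o)/\eta)$ in $o+B_\eta$, periodically in $x'$, and $A^\theta$ elsewhere. Then $A_\eta\in\mathcal M$ for small $\eta$. Write $U_\eta=U_{A_\eta}$.

\smallskip
\emph{The relevant radii.} There are a compact interval $\mathcal I\subset(0,\infty)$ and $m'<m$ such that
\begin{equation}\label{radii}
U(x,r)\le m'\quad\text{and}\quad U_\eta(x,r)\le m'\qquad\text{for }x_4\le0,\ r\notin\mathcal I,
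\end{equation}
uniformly in $\eta$. For large $r$ this follows from \eqref{half}. For small $r$, compare with the $\Lambda_0$-medium obtained by deleting the slab $\{1<x_4<\theta\}$. The two heat flows solve the same equation in $\{x_4<1\}$ with the same initial data, and both are within $Ce^{-1/(Ct)}$ of $1$ on $\{x_4=1\}$. By the maximum principle they differ by at most $Ce^{-1/(Ct)}$ in $\{x_4<1\}$. Now use \eqref{sub} and \eqref{gap}.

\smallskip
\emph{An expansion.} Put $q=w-x_4$ and $q_\eta(x)=q((x-o)/\eta)$. We claim that
\begin{equation}\label{expansion}
U_\eta(x,r)=U(x,r)+\eta\,s(r)\,q_\eta(x)+o(\eta),
\end{equation}
uniformly for $x'\in\overline Q$, $-1\le x_4\le0$ and $r\in\mathcal I$.

Let $u_\eta$ be the heat flow for $A_\eta$. The difference $u_\eta-u$ has zero initial data and solves
$$(\partial_t-L_{A_\eta})(u_\eta-u)=\dv\big((A_\eta-A^\theta)\nabla u\big).$$
The energy inequality on one period, together with \eqref{flux}, gives
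$$\|(u_\eta-u)(\cdot,t)\|^2_{L^2(Q\times\R)}\lesssim\int_0^t\!\!\int_{o+B_\eta}|\nabla u|^2\lesssim\eta^4\log(2+t/\eta^2).$$
By \eqref{sub}, $\|(U_\eta-U)(\cdot,r)\|_{L^2(Q\times\R)}=o(\eta)$, locally uniformly in $r$.

Let $\mathcal D=(2r)^{-1}\partial_r$ for the heat flow and $\mathcal D=-\partial_r^2$ for the Poisson flow. In $o+B_{1/2}$, the remainder $\mathcal R=U_\eta-U-\eta sq_\eta$ satisfies
$$(\mathcal D-L_{A_\eta})\mathcal R=\dv\big((A_\eta-I)(\nabla U-se_4)\big)-\eta(\mathcal Ds)\,q_\eta.$$
The vector field on the right is $O(\eta)$ and is supported in $o+B_\eta$. Also $q_\eta\to0$ boundedly, away from $o$. Thus the field and the last term are $o(\eta)$ in $L^k_{\rm loc}$ for every finite $k$, and $\mathcal R=o(\eta)$ in $L^2$. The local boundedness estimate, parabolic or elliptic in $(x,r)$ according to the flow, gives $\mathcal R=o(\eta)$ uniformly on $(o+B_{1/4})\times\mathcal I$. At the remaining points, $U_\eta-U$ solves the homogeneous equation in a neighborhood of fixed size. So it is $o(\eta)$ there, as is $\eta q_\eta$. This proves \eqref{expansion}.

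\smallskip
\emph{Conclusion.} We have $U(0,r)\le m$, with equality on a nonempty compact subset of $\mathcal I$. Let $\sigma>0$ be the maximum of $s$ on that subset. By \eqref{expansion} and Taylor's formula,
$$U_\eta(o+\eta y,r)=U(0,r)+\eta\,s(r)\,w(y)+o(\eta)$$
for bounded $y$ with $y_4\le0$. If the left side is at least $m$, then $U(0,r)\ge m-O(\eta)$, so $r$ approaches the set of maximizers. Together with \eqref{radii}, this gives
\begin{equation}\label{blowup}
\eta^{-1}\big(v_{A_\eta}(o+\eta y)-\lambda_\eta\big)_+\longrightarrow\sigma\,(w(y)-\mu)_+,
\end{equation}
locally uniformly in $\{y_4\le0\}$. Lower semicontinuity yields \eqref{gain}.

On the hyperplane, \eqref{radii} and \eqref{expansion} give $b_{A_\eta}\le m+C\eta|q_\eta|+o(\eta)$. Since $q$ is bounded and vanishes at infinity, $b_{A_\eta}\le m+O(\eta)$, and within $Q$ we can have $b_{A_\eta}>\lambda_\eta$ only at distance $O(\eta)$ from $o$. Now \eqref{cost} follows from \eqref{blowup}.
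\end{proof}

\subsubsection{Proof of Proposition \ref{periodic}}
Suppose that the supremum is finite. Then $V$ is finite and monotone, so it is differentiable at some $m\in(1-2\kappa_0,1-\kappa_0)$. Apply Proposition \ref{gadget} with $K>|V'(m)|$, and then Lemma \ref{block}. By Lemma \ref{bellman},
$$J(A_\eta,\lambda_\eta)\le\int_{Q\cap\{b_{A_\eta}>\lambda_\eta\}}\big(V(\lambda_\eta)-V(b_{A_\eta})\big).$$
Both arguments of $V$ are within $O(\eta)$ of $m$, and the domain of integration has measure $O(\eta^3)$. Therefore
$$J(A_\eta,\lambda_\eta)\le|V'(m)|\int_Q(b_{A_\eta}-\lambda_\eta)_++o(\eta^4).$$
Dividing by $\eta^4\sigma$ and using \eqref{gain} and \eqref{cost}, we contradict \eqref{ratio}. \qed

\subsection{Passage to smooth data and scalar coefficients}
Now let $d\ge4$, and fix one of the two flows and a large number $N$. By Proposition \ref{periodic} there are $A\in\mathcal M$ and $R_1>1$ with $\Var(v_A;Q\times(-R_1,-1/R_1))>N$. Extend $A$ to $\R^d$ by the identity in the additional variables; then $v_A$ does not depend on those variables. Put $O_0=Q\times(-R_1,-1/R_1)\times(0,1)^{d-4}$.

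\subsubsection*{Step 1: Compact support}
Fix $\zeta\in C_c^\infty(\R^d)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$, and let $f_R=\zeta(\cdot/R)\chi_{\{x_4>0\}}$. Its total variation is $O(R^{d-1})$. Consider the vectors $k\in\Z^d$ with $k_4=0$ and $|k|\le R$. As $R\to\infty$, for any choice of such $k=k(R)$, we have $f_R^*(\cdot+k)\to v_A$ pointwise. Indeed, $f_R^*\le v_A$, and we have convergence for each fixed radius by periodicity. So for large $R$ we have $\Var(f_R^*;O_0+k)>N$ for all these $k$. Summing over $k$, we find a bounded open set $O$, with closure in $\{x_4<0\}$, such that
\begin{equation}\label{large}
\Var(f_R^*;O)>c_d\,N\Var(f_R;\R^d).
\end{equation}

\subsubsection*{Step 2: Regularization}
Suppose that media and data converge as in Lemma \ref{flowstab}, and that the data are nonnegative and supported in a fixed compact set disjoint from $\overline O$. Then the maximal functions converge boundedly and pointwise on $O$, because \eqref{kernel} makes small and large radii uniformly negligible. Strict lower bounds for the variation in $O$ therefore persist under such approximations.

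We apply this three times. First, replace $\chi_{\{x_4>0\}}$ by a smooth monotone step function supported in $\{x_4\ge0\}$; the variation of the datum remains $O(R^{d-1})$. Second, by the theorem of Marino and Spagnolo \cite{MS}, every $\Lambda$-medium is a $G$-limit of scalar $\Lambda'$-media, with $\Lambda'$ depending only on $d$ and $\Lambda$. Third, a scalar $\Lambda'$-medium is an a.e.\ limit of smooth ones that equal $I$ outside a compact set.

Since $N$ in \eqref{large} is arbitrary, a dilation and a normalization give the following. For each $j\ge1$ there are a smooth scalar $\Lambda'$-medium $a_jI$ equal to $I$ outside $B_1$, a nonnegative $f_j\in C_c^\infty(B_1)$, and an open set $O_j\subset B_1$ at positive distance from the support of $f_j$, such that
$$\|\nabla f_j\|_1=2^{-j},\qquad\Var(f_j^*;O_j)>1.$$
We use the heat flow for odd $j$ and the Poisson flow for even $j$. Note that $\|f_j\|_1\lesssim2^{-j}$.

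\subsubsection*{Step 3: Gluing}
By \eqref{kernel}, a function $g$ supported outside $B_D$ satisfies $g^*\lesssim D^{-d}\|g\|_1$ on $B_1$ for $D\ge2$. Together with Step 2, this gives $D_j\ge2$ with the following property. The inequality $\Var(f_j^*;O_j)>1$ remains true if, outside $B_{D_j}$, we change the medium to any other $\Lambda'$-medium and add to $f_j$ any nonnegative function of integral at most $\sum_i\|f_i\|_1$.

Choose points $z_j$ with $|z_i-z_j|>D_i+D_j$ for $i\ne j$. Let $a=a_j(\cdot-z_j)$ on $z_j+B_1$ and $a=1$ elsewhere, and let $u_0=\sum_jf_j(\cdot-z_j)$. Then $a$ and $u_0$ are smooth and $u_0\in W^{1,1}(\R^d)$. For each flow, $\Var(u^*;z_j+O_j)>1$ for infinitely many $j$, and these sets are disjoint. This proves Theorem \ref{Thm1}.

\smallskip
\noindent\emph{Remark.} The inequality $\|\nabla u^*\|_1\lesssim\|\nabla u_0\|_1$ also fails for a conductivity all of whose derivatives are bounded. The inequality is dilation invariant, so we may enlarge the $j$-th example until the derivatives of $a_j$ of order $1,\dots,j$ are at most $1$. We then glue the media as above and test on each $f_j$ separately.

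\section{Proof of Theorem \ref{Thm2}}

In this section the implicit constants depend only on $d$ and $\Lambda$, unless indicated.

\subsection{Smooth case}
Assume that $A$ is smooth and equals $I$ outside a compact set, and that $u_0=f\in C_c^\infty(\R^d)$ is nonnegative and nonzero. Put $U(x,r)=T_r^Af(x)$ and $U(x,0)=f(x)$. Then $U$ is Lipschitz on $\R^d\times[0,\infty)$, with a constant that may depend on $A$ and $f$. It is smooth and positive for $r>0$, and it tends to $0$ at infinity. In particular $u^*$ is Lipschitz.

\subsubsection*{Step 1: A Lipschitz obstacle}
Fix $\lambda>0$. Let $\Omega=\{M|\nabla f|>\lambda\}$, a bounded open set, and let $\delta(x)=\operatorname{dist}(x,\Omega^c)$. Poincar\'e's inequality, applied on a chain of concentric balls, gives
\begin{equation}\label{poinc}
\frac1{|B_\rho|}\int_{x_0+B_\rho}|f-f(x_0)|\lesssim\lambda\rho\qquad(x_0\notin\Omega,\ \rho>0).
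\end{equation}
Hence $f$ is $C\lambda$-Lipschitz on $\Omega^c$. Let $g_0$ be a $C\lambda$-Lipschitz extension of $f|_{\Omega^c}$ to $\R^d$. We claim that, for $x\in\Omega$ and $\delta=\delta(x)$,
\begin{equation}\label{claim}
U(x,\delta)\ge U(x,2\delta)\quad\Longrightarrow\quad U(x,\delta)\le g_0(x)+C_0\lambda\delta,
\end{equation}
with $C_0=C_0(d,\Lambda)$. Let $x_0$ be a point of $\Omega^c$ nearest to $x$. By \eqref{gauss} and \eqref{poinc},
\begin{equation}\label{near}
\big|e^{\delta^2sL_A}f(x)-f(x_0)\big|\lesssim\lambda\delta\,\big(s^{1/2}+s^{-d/2}\big)\qquad(s>0).
\end{equation}
For the heat flow we take $s=1$. For the Poisson flow, the hypothesis in \eqref{claim} and \eqref{sub} give
$$U(x,\delta)\le2U(x,\delta)-U(x,2\delta)=\frac1{\sqrt\pi}\int_0^\infty e^{\delta^2sL_A}f(x)\,\big(e^{-1/(4s)}-e^{-1/s}\big)\,s^{-3/2}\,ds.$$
This is an average against a probability density that decays like $s^{-5/2}$, so \eqref{near} can be integrated. In both cases \eqref{claim} follows, since $|g_0(x)-f(x_0)|\lesssim\lambda\delta$.

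Put $g=g_0+C_0\lambda\delta$. This function is $C\lambda$-Lipschitz and equals $f$ on $\Omega^c$.

\subsubsection*{Step 2: Subharmonicity}
Define the Lipschitz function
$$W(x)=g(x)\vee\sup_{r\ge\delta(x)}U(x,r).$$
It equals $u^*$ on $\Omega^c$ and tends to $0$ at infinity. Suppose that $W(x)>g(x)$. Then every maximizing radius is strictly larger than $\delta(x)$. For $x\in\Omega$ this follows from \eqref{claim}, and for $x\notin\Omega$ from $U(x,0)=g(x)$. Near $x$, the function $W$ is therefore a maximum of $U(\cdot,r)$ over a compact interval of positive radii, with the maximum attained in its interior. In particular $W$ is semiconvex near $x$.

At an interior maximizing radius we have $L_AU=(2r)^{-1}\partial_rU=0$ for the heat flow, and $L_AU=-\partial_r^2U\ge0$ for the Poisson flow. Since $U(\cdot,r)$ touches $W$ from below, $L_AW\ge0$ wherever $W$ is twice differentiable. The singular part of the Hessian of a semiconvex function is nonnegative, so $L_AW\ge0$ weakly in $\{W>g\}$.

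Test this inequality with the compactly supported function $(W-g-\epsilon)_+$, apply Cauchy--Schwarz, and let $\epsilon\to0$. Since $\nabla W=\nabla g$ a.e.\ on $\{W=g\}$, we obtain
\begin{equation}\label{energy}
\int_{\R^d}|\nabla W|^2\lesssim\int_{\R^d}|\nabla g|^2\lesssim\lambda^2|\Omega|+\int_{\Omega^c}|\nabla f|^2.
\end{equation}

\subsubsection*{Step 3: Conclusion}
For large $\lambda$ the set $\Omega$ is empty, and \eqref{energy} is the bound for $p=2$. In general, $\nabla u^*=\nabla W$ and $|\nabla f|\le\lambda$ a.e.\ on $\Omega^c$. Chebyshev's inequality and \eqref{energy} give
\begin{equation}\label{dist}
\big|\{|\nabla u^*|>\lambda\}\big|\lesssim\big|\{M|\nabla f|>\lambda\}\big|+\lambda^{-2}\int_{\{|\nabla f|\le\lambda\}}|\nabla f|^2.
\end{equation}
In particular,
\begin{equation}\label{weak}
\|\nabla u^*\|_{L^{1,\infty}(\R^d)}\lesssim\|\nabla f\|_{L^1(\R^d)}.
\end{equation}
For $1<p<2$, integrating \eqref{dist} against $\lambda^{p-1}d\lambda$ yields $\|\nabla u^*\|_p\lesssim_p\|\nabla f\|_p$.

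\subsection{Passage to the general case}
A general $\Lambda$-medium is an a.e.\ limit of smooth $\Lambda$-media equal to $I$ outside compact sets. For a fixed nonnegative $f\in C_c^\infty(\R^d)$, the corresponding maximal functions converge boundedly and pointwise. This follows from Lemma \ref{flowstab}, since \eqref{kernel} controls small and large radii uniformly. By weak compactness in $L^p$, the gradient bound passes to the limit.

Finally, let $u_0\in W^{1,p}(\R^d)$, and choose nonnegative $f_n\in C_c^\infty(\R^d)$ converging to $|u_0|$ in $W^{1,p}$. By \eqref{kernel} we have $|f_n^*-u^*|\lesssim M(f_n-|u_0|)$, so $f_n^*\to u^*$ in $L^p$. A second use of weak compactness shows that $u^*\in W^{1,p}(\R^d)$, with $\|\nabla u^*\|_p\lesssim_p\|\nabla|u_0|\|_p\le\|\nabla u_0\|_p$. This proves Theorem \ref{Thm2}.

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

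\bibitem{AP} J. M. Aldaz and J. P\'erez L\'azaro, \emph{Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities}, Trans. Amer. Math. Soc. 359 (2007), 2443--2461.

\bibitem{Ar} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.

\bibitem{BES} S. Bortz, M. Egert and O. Saari, \emph{Sobolev contractivity of gradient flow maximal functions}, Adv. Calc. Var. 17 (2024).

\bibitem{CFS} E. Carneiro, R. Finder and M. Sousa, \emph{On the variation of maximal operators of convolution type II}, Rev. Mat. Iberoam. 34 (2018), 739--766.

\bibitem{CGR} E. Carneiro and C. Gonz\'alez-Riquelme, \emph{Gradient bounds for radial maximal functions}, arXiv:1906.01487.

\bibitem{CS} E. Carneiro and B. F. Svaiter, \emph{On the variation of maximal operators of convolution type}, J. Funct. Anal. 265 (2013), 837--865.

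\bibitem{CW} E. Carneiro and J. Weigt, \emph{On the variation and asymptotics of maximal functions}, arXiv:2610.18544.

\bibitem{Fi} N. Filonov, \emph{Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. 106 (2001), 3078--3086.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HO} P. Haj\l asz and J. Onninen, \emph{On boundedness of maximal functions in Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. 29 (2004), 167--176.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Ki} J. Kinnunen, \emph{The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. 100 (1997), 117--124.

\bibitem{Ku} O. Kurka, \emph{On the variation of the Hardy--Littlewood maximal function}, Ann. Acad. Sci. Fenn. Math. 40 (2015), 109--133.

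\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Lo} Z. Long, \emph{Endpoint gradient bounds for centered convex maximal operators and probability kernels}, arXiv:2610.35760.

\bibitem{Lu} H. Luiro, \emph{The variation of the maximal function of a radial function}, Ark. Mat. 56 (2018), 147--161.

\bibitem{MS} A. Marino and S. Spagnolo, \emph{Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$}, Ann. Scuola Norm. Sup. Pisa (3) 23 (1969), 657--673.

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974), 105--117.

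\bibitem{OA} OpenAI, \emph{An endpoint gradient bound for the centered disk maximal operator}, preprint (2026), github.com/openai/math.

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963), 95--100.

\bibitem{Ta} H. Tanaka, \emph{A remark on the derivative of the one-dimensional Hardy--Littlewood maximal function}, Bull. Austral. Math. Soc. 65 (2002), 253--258.

\bibitem{We} J. Weigt, \emph{The variation of the uncentered maximal operator with respect to cubes}, arXiv:2109.10747.

\end{thebibliography}

\end{document}
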